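# The Itô–Alekseev–Gröbner formula without a stochastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Itô–Alekseev–Gröbner formula of Hudde, Hutzenthaler, Jentzen and Mazzonetto compares the solution of a stochastic differential equation with an Itô process. It assumes a finite-dimensional, twice differentiable stochastic flow and moments of order greater than four. We prove the formula without a flow and without moments, for mild solutions in Hilbert spaces. For twice continuously differentiable coefficients it holds on the event that the solutions started along the Itô process stay bounded. For continuous coefficients we identify a differentiability condition in the mean which, for derivative fields continuous in the mean, is necessary and sufficient. For bounded test functions the Skorohod form then holds as soon as its integrands are integrable. Two smooth counterexamples show that neither boundedness condition can be dropped.

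*MSC:* 60H10, 60H15, 60H07.

*Keywords:* Itô formula, Alekseev–Gröbner formula, stochastic evolution equation, strong completeness, Skorohod integral.

## 1 Introduction

If $X$ is the flow of an ordinary differential equation with vector field $\mu$ and $Y$ is a smooth curve, then differentiating $r\mapsto X_{r,T}^{Y_r}$ gives the formula of Alekseev [1] and Gröbner [9],
$$X_{0,T}^{Y_0}-Y_T=\int_0^T\tfrac{\partial}{\partial x}X_{r,T}^{Y_r}\,\big(\mu(r,Y_r)-\tfrac{d}{dr}Y_r\big)\,dr.\tag{1.1}$$
No global flow is needed here. It suffices that the solutions started on the curve exist up to time $T$. In this article we prove a stochastic version of this statement.

Let $H$, $K$ and $U\ne\{0\}$ be separable real Hilbert spaces, let $(S_t)$ be a strongly continuous contraction semigroup on $H$, and let $W$ be a cylindrical Wiener process on $U$. We consider the stochastic differential equation (SDE)
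$$X_{s,t}^x=S_{t-s}x+\int_s^tS_{t-r}\mu(r,X_{s,r}^x)\,dr+\int_s^tS_{t-r}\sigma(r,X_{s,r}^x)\,dW_r.\tag{1.2}$$
An *Itô process* on $[a,b]\subseteq[0,T]$ is a continuous adapted process of the form
$$Y_t=S_{t-a}Y_a+\int_a^tS_{t-r}A_r\,dr+\int_a^tS_{t-r}B_r\,dW_r,\tag{1.3}$$
where $A,B$ are progressively measurable and $\int_a^b(|A_r|+|B_r|^2)\,dr<\infty$ a.s. Ordinary SDEs correspond to $H=\mathbb R^d$, $U=\mathbb R^m$, $S_t=\mathrm{Id}$.

For a $K$-valued test function $f$ put $F_r(x)=f(X_{r,T}^x)$. Let $F',F''$ be its spatial derivatives, in a sense specified below. Write $F''_r(x)[\beta]=\sum_jF''_r(x)(\beta e_j,\beta e_j)$, where $(e_j)$ is an orthonormal basis of $U$, and set
$$\begin{aligned}D_r&=F_r'(Y_r)\big(\mu(r,Y_r)-A_r\big)+\tfrac12F_r''(Y_r)[\sigma(r,Y_r)]-\tfrac12F_r''(Y_r)[B_r],\\ u_r&=F_r'(Y_r)\big(\sigma(r,Y_r)-B_r\big).\end{aligned}\tag{1.4}$$
The Itô–Alekseev–Gröbner formula is the identity
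$$F_a(Y_a)-F_b(Y_b)=\int_a^bD_r\,dr+I,\tag{1.5}$$
in which $I$ is an anticipating stochastic integral of $u$.

Hudde, Hutzenthaler, Jentzen & Mazzonetto [11, Theorem 1.1] proved (1.5) on $[0,T]$ for ordinary SDEs, with $I$ the Skorohod integral. Besides moment bounds of order $p>4$, they assume that $X$ is a continuous random field and that $x\mapsto X_{r,T}^x(\omega)$ is $C^2$ for every $\omega$. They single out this hypothesis as crucial. It can fail for bounded smooth coefficients (Li & Scheutzow [14]).

In infinite dimensions it fails even for linear equations. In the well-known example $H=U=\ell^2$, $S_t=\mathrm{Id}$, $\mu=0$, $\sigma(x)e_j=x_je_j$, the solution multiplies the $j$-th coordinate by $\exp(W^j_t-t/2)$. These factors are a.s. unbounded in $j$, so no version of the solution is continuous in $x$.

To state our first result, we associate with a partition $\pi=\{a=t_0<\dots<t_n=b\}$ the points $y_i=S_{t_{i+1}-t_i}Y_{t_i}$ and the sum
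$$I_\pi=\sum_iF'_{t_{i+1}}(y_i)\int_{t_i}^{t_{i+1}}S_{t_{i+1}-r}\big(\sigma(r,Y_r)-B_r\big)\,dW_r.\tag{1.6}$$
Further conventions are collected in Subsection 1.1.

**Theorem 1.1 (Itô–Alekseev–Gröbner formula without a flow).** *Let $\mu\colon[0,T]\times H\to H$, $\sigma\colon[0,T]\times H\to\mathrm{HS}(U,H)$ and $f\colon H\to K$ be twice Fréchet differentiable in the space variable. Assume that these functions and their first two spatial derivatives are jointly continuous and bounded on bounded sets.*

*Let $X^x_{r,\cdot}$ be the maximal solution of (1.2). Put $N_r(x)=\sup_{t\in[r,T]}|X_{r,t}^x|$, with $N_r(x)=\infty$ in case of explosion. On $\{N_r(x)<\infty\}$ let $X^{1,x},X^{2,x}$ solve the variational equations (3.1), and define*
$$F'_r(x)v=f'(X^x_{r,T})X^{1,x}_{r,T}v,\qquad F''_r(x)(v,w)=f''(X^x_{r,T})\big(X^{1,x}_{r,T}v,X^{1,x}_{r,T}w\big)+f'(X^x_{r,T})X^{2,x}_{r,T}(v,w).\tag{1.7}$$
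*Let $Y$ be any Itô process on $[0,T]$ and let $\Omega_Y=\{\operatorname{ess\,sup}_{r\in[0,T]}N_r(Y_r)<\infty\}$.*

(i) *On $\Omega_Y$ we have $\int_0^T(|D_r|+|u_r|^2)\,dr<\infty$ a.s., the sums $I_\pi$ converge in probability to a limit $I$ as $|\pi|\to0$, and a.s.*
$$f(X_{0,T}^{Y_0})-f(Y_T)=\int_0^TD_r\,dr+I.$$

(ii) *Assume that $N_r(x)<\infty$ a.s. for each $(r,x)$. Assume also that there are $p\ge1$, $\gamma>2$ and constants $c_R$ such that, for all $R>0$, $r\in[0,T]$ and $|x|,|y|\le R$,*
$$\mathbb E\Big[1\wedge\sup_{t\in[r,T]}|X^x_{r,t}-X^y_{r,t}|^p\Big]\le c_R|x-y|^\gamma.\tag{1.8}$$
*Then $\mathbb P(\Omega_Y)=1$.*

(iii) *Assume that the first and second spatial derivatives of $\mu,\sigma,f$ are bounded. Then $\mathbb P(\Omega_Y)=1$. If also $\mathbb E\big[|Y_0|+\int_0^T(|A_r|+|B_r|^2+|\sigma(r,Y_r)|^2)\,dr\big]<\infty$, then $I$ is a Skorohod integral of $u$ (Definition A.1).*

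We derive Theorem 1.1 from Theorem 2.3, which treats continuous coefficients on open sets. These results compare with the literature as follows.

1. Theorem 2.3 contains [11, Theorem 1.1]. It replaces the $C^2$-flow by twofold differentiability of $x\mapsto F_r(x)$ in the mean, under some equivalent probability measure. This hypothesis covers both pathwise smooth flows without moments and equations that have no flow. Part (iii) of that theorem is a converse.

2. Del Moral & Singh [7] treat ordinary SDEs whose coefficients have bounded derivatives up to order three. Dause, Friz, Jentzen & Song [6] develop a moment-free rough stochastic calculus. They use it to lower the integrability of $A$ and $BB^*$ in the Skorohod formula to $L^{1+\varepsilon}$. Both papers work with finite-dimensional differentiable flows. For bounded $\sigma$, Theorem 1.1(iii) reaches the endpoint $L^1$, with two derivatives and in any dimension. An infinite-dimensional version of the deterministic formula (1.1) is due to Jentzen, Lindner & Pušnik [12].

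3. The threshold $\gamma>2$ in (1.8) does not depend on the dimension, unlike the thresholds in Kolmogorov-type criteria for a flow. For Lipschitz estimates in the mean beyond global monotonicity, see Cox, Hutzenthaler & Jentzen [3]. Controlling the solutions only along a curve is in the spirit of Li's strong $1$-completeness [13].

4. One might hope that (1.5) holds for every smooth non-explosive SDE. One might also hope that, given a smooth flow, the Skorohod form holds whenever its terms are integrable. Propositions 4.1 and 4.2 disprove both statements, with all terms of the formula bounded. The second statement is true for bounded $f$, by Theorem 2.3(ii).

Our coefficients take values in $H$ and $\mathrm{HS}(U,H)$. Nonlinearities that lose derivatives, as in the Burgers equation, are therefore not covered.

The proof starts from the telescoping sum used in [11]. The sums (1.6) are of the two-sided type introduced by Pardoux & Protter [16]; see also [7]. Expanding around $y_i$ follows the idea of the mild Itô formula [4]. Since $F_r$ may have no continuous version, we estimate every Taylor remainder in $L^1$, using the independence of past and future. Gaining integrability by an equivalent change of measure is a classical device, but it destroys this independence. We restore it by turning the density into a cutoff that depends only on future increments.

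### 1.1 Notation

The filtration $(\mathbb F_t)_{t\in[0,T]}$ satisfies the usual conditions, and $W$ is a Wiener process with respect to it. We write $\mathcal G_r$ for the completed $\sigma$-algebra generated by the increments of $W$ on $[r,T]$. It is independent of $\mathbb F_r$.

Hilbert norms, including Hilbert–Schmidt norms, are denoted by $|\cdot|$, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$. We fix finite-rank orthogonal projections $P_n\uparrow\mathrm{Id}_H$ and put $P_n^\perp=\mathrm{Id}-P_n$. A *modulus* is a bounded nondecreasing function $\omega\ge0$ with $\omega(0+)=0$. The essential supremum of a family of random variables is the smallest random variable that a.s. dominates each member. Fields are set to zero where they are undefined.

Stochastic convolutions have continuous versions and satisfy, for $p\ge2$ (see [10]),
$$\mathbb E\sup_{t\in[a,b]}\Big|\int_a^tS_{t-r}\beta_r\,dW_r\Big|^p\le c_p\,\mathbb E\Big(\int_a^b|\beta_r|^2dr\Big)^{p/2}.\tag{1.9}$$

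We often substitute the past into a field that depends on the future. Let $\Psi(z)$ be $\mathcal G_r$-measurable and continuous in probability in a parameter $z$ from a separable metric space. For $\mathbb F_r$-measurable $\xi$, define $\Psi(\xi)$ by inserting $\xi$ into a Borel$\,\otimes\,\mathcal G_r$-measurable version. By independence and Fubini's theorem, the result does not depend on the version, and
$$\mathbb E[g(\Psi(\xi))\mid\mathbb F_r]=\mathbb E[g(\Psi(z))]\big|_{z=\xi}\qquad(g\ge0).\tag{1.10}$$
Identities that hold a.s. for each $z$ survive substitution, and $\Psi(\xi)$ is continuous in probability in $\xi$. Approximating the arguments by finitely-valued ones shows that the integrands below are measurable as maps from time into $L^0$. We always integrate jointly measurable versions of them.

## 2 The Itô–Alekseev–Gröbner formula in the general case

**Setting 2.1.** Let $O\subseteq H$ be open, and let $\mu\colon[0,T]\times O\to H$, $\sigma\colon[0,T]\times O\to\mathrm{HS}(U,H)$ and $f\colon O\to K$ be continuous. For each $(s,x)$ let $X^x_{s,\cdot}$ be a continuous, adapted, $\mathcal G_s$-measurable, $O$-valued solution of (1.2). Assume that $x\mapsto X^x_{s,\cdot}\in C([s,T],O)$ is continuous in probability, and that $X_{t,T}^{X^x_{s,t}}=X^x_{s,T}$ a.s. for all $s\le t$ and $x$. Put $F_r(x)=f(X^x_{r,T})$.

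By approximation with finitely-valued initial values, equation (1.2) and the flow identity extend to $\mathbb F_s$-measurable initial values.

**Definition 2.2.** Let $\mathbb Q$ be a probability measure equivalent to $\mathbb P$. Let $G_r(x)$, $G'_r(x)v$, $G''_r(x)(v,w)$ be $\mathcal G_r$-measurable $K$-valued random variables. Suppose that, as elements of $L^0$, the second is linear in $v\in H$ and the third is symmetric and bilinear in $(v,w)$.

The triple $(G,G',G'')$ is *$\mathbb Q$-regular* if it is continuous as a map
$$[0,T]\times O\times H^2\to L^1(\mathbb Q;K)\times L^2(\mathbb Q;K)\times L^1(\mathbb Q;K).$$
It satisfies the *Taylor identity* if, for every $r$ and every segment $[x,x+v]\subseteq O$, a.s.
$$G_r(x+v)=G_r(x)+G'_r(x)v+\int_0^1(1-\lambda)\,G''_r(x+\lambda v)(v,v)\,d\lambda.\tag{2.1}$$

The null set in (2.1) may depend on $r,x,v$.

For a regular triple, continuity at $v=w=0$ shows that every compact subset of $O$ has a neighbourhood on which, uniformly in $r$,
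$$\|G'_r(x)v\|_{L^2(\mathbb Q)}\le\Lambda|v|,\qquad\|G''_r(x)(v,w)\|_{L^1(\mathbb Q)}\le\Lambda|v||w|.\tag{2.2}$$
Hence $G'_r(x)\beta\in L^2(\mathbb Q;\mathrm{HS}(U,K))$ and $G''_r(x)[\beta]\in L^1(\mathbb Q;K)$ are well defined for $\beta\in\mathrm{HS}(U,H)$. They are continuous in $(r,x,\beta)$, and on that neighbourhood their norms are at most $\Lambda|\beta|$ and $\Lambda|\beta|^2$.

**Theorem 2.3.** *Assume Setting 2.1, and let $(F,F',F'')$ be $\mathbb Q$-regular for some $\mathbb Q\sim\mathbb P$. In (i) and (ii), assume that the triple satisfies the Taylor identity, and let $Y$ be an $O$-valued Itô process on $[a,b]$.*

(i) *We have $\int_a^b(|D_r|+|u_r|^2)\,dr<\infty$ a.s. If $\sigma$ has a jointly continuous spatial Fréchet derivative, then $I_\pi$ converges in probability as $|\pi|\to0$, and (1.5) holds with $I=\lim I_\pi$.*

(ii) *Let $\mathbb E\int_a^b(|D_r|+|u_r|)\,dr<\infty$. Assume that $f$ is bounded, or that*
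$$\mathbb E\Big[|F_a(Y_a)|+|F_b(Y_b)|+\int_a^b|u_r|\,\big|F'_r(Y_r)(\sigma(r,Y_r)+B_r)\big|\,dr\Big]<\infty.\tag{2.3}$$
*Then (1.5) holds with $I$ a Skorohod integral of $u$.*

(iii) *Let $\mathbb Q=\mathbb P$. Then the Taylor identity holds if and only if (1.5) holds, with $I$ a Skorohod integral of $u$, for every interval $[a,b]$ and every Itô process with bounded $A,B$ and values in a compact subset of $O$.*

We first explain how this contains [11, Theorem 1.1]. There $F$ is pathwise $C^2$ with jointly continuous derivatives, so (2.1) is Taylor's formula. Let $M_n$ be the supremum of the norms of $F,F',F''$ over $[0,T]\times\{|x|\le n\}$. By the Borel–Cantelli lemma there are $c_n>0$ with $\sum_nc_nM_n^2<\infty$ a.s. By dominated convergence, the triple is $\mathbb Q$-regular when $d\mathbb Q/d\mathbb P$ is proportional to $(1+\sum_nc_nM_n^2)^{-1}$.

The moment hypotheses of [11] and Hölder's inequality make $F_0(Y_0)$, $f(Y_T)$, $D$, $F'(Y)\sigma(\cdot,Y)$ and $F'(Y)B$ square integrable. So (ii) applies, and $I$ is the classical Skorohod integral by the remarks after Definition A.1.

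### 2.1 Localization in the future and in the past

The first lemma reduces all estimates to the case $\mathbb Q=\mathbb P$.

**Lemma 2.4.** *Let $(F,F',F'')$ be $\mathbb Q$-regular. There are continuous nondecreasing processes $\theta^k\colon[0,T]\times\Omega\to[0,1]$, $k\in\mathbb N$, such that $\theta_r^k$ is $\mathcal G_r$-measurable, $\mathbb P(\theta^k_0=1)\to1$, and $(\theta^kF,\theta^kF',\theta^kF'')$ is $\mathbb P$-regular.*

*Proof.* Let $Z_r=\mathbb E[1\wedge\frac{d\mathbb Q}{d\mathbb P}\mid\mathcal G_r]$. In reversed time this is a martingale in a Brownian filtration, so it has a continuous version. Its terminal value $Z_0$ is strictly positive, and therefore $\min_rZ_r>0$ a.s. Put
$$\theta_r^k=1\wedge\Big(k\min_{s\in[r,T]}Z_s-1\Big)^+.$$
Only regularity remains to be checked. Since $\theta_r^k\le kZ_r$, we have $\mathbb E[\theta^k_r\xi]\le k\,\mathbb E_{\mathbb Q}[\xi]$ for $\mathcal G_r$-measurable $\xi\ge0$.

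Along a convergent sequence of parameters, $|F|$, $|F'v|^2$ and $|F''(v,w)|$ are uniformly $\mathbb Q$-integrable. By the last inequality, their products with $\theta^k$ are uniformly $\mathbb P$-integrable. The new triple converges in probability along the sequence, so Vitali's theorem applies. ∎

Multiplication by $\theta_r^k$ preserves (2.1), because $\theta_r^k$ does not depend on $x$.

For the rest of this subsection, fix an $O$-valued Itô process $Y$, a compact set $C\subseteq O$ and $k\in\mathbb N$. Let
$$\tau=b\wedge\inf\Big\{t\ge a:\ Y_t\notin C\ \text{ or }\int_a^t(|A_r|+|B_r|^2)\,dr\ge k\Big\}.$$
Choose $\delta>0$ and $\Lambda$ such that $C'=\{x:\operatorname{dist}(x,C)\le2\delta\}$ lies in $O$ and the following hold on $[0,T]\times C'$:

- the $\mathbb P$-regular triple under consideration satisfies (2.2);
- $\mu$ and $\sigma$, and also $\sigma'$ when it is assumed to exist, are bounded by $\Lambda$.

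The number $\varepsilon_\pi=\sup_{x\in C,\,s\le|\pi|}|S_sx-x|$ tends to zero with $|\pi|$, and we assume $\varepsilon_\pi\le\delta$. Sums over $i$ are now restricted to indices with $t_i<\tau$. For these, $Y_{t_i}\in C$ and $|y_i-Y_{t_i}|\le\varepsilon_\pi$. Unspecified limits refer to $|\pi|\to0$.

The next lemma shows that martingale cancellation persists under anticipating weights.

**Lemma 2.5.** *Let $G\colon[0,T]\times O\to L^1(\mathbb P;K)$ be continuous, with $G_r(x)$ $\mathcal G_r$-measurable. For each $\pi$ let $\xi_i$ be real $\mathbb F_{t_{i+1}}$-measurable variables that vanish on $\{t_i\ge\tau\}$ and satisfy $\mathbb E[\xi_i\mid\mathbb F_{t_i}]=0$. If $\sup_\pi\sum_i\|\xi_i\|_1<\infty$ and $\sum_i\|\xi_i\|_2^2\to0$, then $\sum_iG_{t_{i+1}}(y_i)\xi_i\to0$ in $L^1$.*

*Proof.* Let $\varepsilon>0$. By compactness there are a partition $(s_j)$ of $[a,b]$, a finite Borel partition $(C_l)$ of $C$, and points $x_l\in C_l$ with the following property. For all sufficiently fine $\pi$,
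$$\|G_t(y)-G_{s_{j+1}}(x_l)\|_1\le\varepsilon\qquad\text{if }t\in[s_j,s_{j+1}]\text{ and }\operatorname{dist}(y,C_l)\le\varepsilon_\pi.$$
By (1.10) at the times $t_{i+1}$, our sum is within $\varepsilon\sum_i\|\xi_i\|_1$ in $L^1$ of
$$\sum_{j,l}G_{s_{j+1}}(x_l)\sum_{i:\,s_j<t_{i+1}\le s_{j+1}}\mathbb 1_{C_l}(Y_{t_i})\,\xi_i.$$
Each inner sum is independent of the factor in front of it. By orthogonality, its $L^2$-norm is at most $(\sum_i\|\xi_i\|_2^2)^{1/2}$, which tends to zero. Since $\varepsilon$ was arbitrary, the claim follows. ∎

The following lemma takes the place of Itô's formula for random fields.

**Lemma 2.6.** *Let $(G,G',G'')$ be $\mathbb P$-regular and satisfy (2.1). Let $\alpha^\pi,\beta^\pi$ be progressively measurable, with values in $H$ and $\mathrm{HS}(U,H)$, and zero on $(t_i,t_{i+1}]$ whenever $t_i\ge\tau$. Put $\nu_i=\int_{t_i}^{t_{i+1}}(|\alpha_r^\pi|+|\beta_r^\pi|^2)\,dr$. Assume that:*

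- *$\sum_i\nu_i$ is bounded by a constant independent of $\pi$, and $\mathbb E\sum_i\nu_i^2\to0$;*
- *$\alpha^\pi\to\alpha$ in $L^1(dr\otimes\mathbb P)$ and $\beta^\pi\to\beta$ in $L^2(dr\otimes\mathbb P)$.*

*Define*
$$m_i=\int_{t_i}^{t_{i+1}}S_{t_{i+1}-r}\beta_r^\pi\,dW_r,\qquad v_i=m_i+\int_{t_i}^{t_{i+1}}S_{t_{i+1}-r}\alpha^\pi_r\,dr.$$
*Then, in $L^1$,*
$$\sum_i\Big(\mathbb 1_{\{|v_i|\le\delta\}}\big(G_{t_{i+1}}(y_i+v_i)-G_{t_{i+1}}(y_i)\big)-G'_{t_{i+1}}(y_i)m_i\Big)\to\int_a^\tau\Big(G'_r(Y_r)\alpha_r+\tfrac12G''_r(Y_r)[\beta_r]\Big)dr.\tag{2.4}$$

*Proof.* The limits $\alpha,\beta$ vanish after $\tau$. For $r\in(t_i,t_{i+1}]$ write $r^+=t_{i+1}$, $y(r)=y_i$, $\tilde\alpha_r=S_{r^+-r}\alpha_r^\pi$ and $\tilde\beta_r=S_{r^+-r}\beta_r^\pi$. Strong continuity of $S$ and dominated convergence give
$$\mathbb E\int_a^b\sup_{s\le|\pi|}\big(|S_s\alpha_r^\pi-\alpha_r|+|S_s\beta^\pi_r-\beta_r|^2\big)\,dr\to0.\tag{2.5}$$
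The assumptions on $\nu_i$ and the Burkholder–Davis–Gundy inequality give
$$\sup_\pi\sum_i\mathbb E\big[|v_i|^2+|m_i|^2\big]<\infty,\qquad\sum_i\mathbb E\big[|v_i-m_i|^2+|v_i|^4+|m_i|^4\big]\to0.\tag{2.6}$$
Consequently both $\sum_i\mathbb E|P_n^\perp v_i|^2$ and $\sum_i\mathbb E|P_n^\perp m_i|^2$ converge to $\eta_n^2:=\mathbb E\int_a^b|P_n^\perp\beta_r|^2dr$, and $\eta_n\to0$ as $n\to\infty$. For $x\in C'$, (2.2) implies
$$\|G''_r(x)(v,v)-G''_r(x)(P_nv,P_nv)\|_1\le2\Lambda|v||P_n^\perp v|.\tag{2.7}$$

*The remainder.* Let $\operatorname{dist}(x,C)\le\varepsilon_\pi$ and $|v|\le\delta$. By (2.1), (2.7) and compactness of the unit ball of $P_nH$, there is a modulus $\omega_n$ with
$$\big\|G_r(x+v)-G_r(x)-G'_r(x)v-\tfrac12G''_r(x)(v,v)\big\|_1\le\omega_n(|v|+\varepsilon_\pi)|v|^2+2\Lambda|v||P_n^\perp v|.$$
For $|v|>\delta$ we have instead $\|G_r'(x)v+\frac12G_r''(x)(v,v)\|_1\le c|v|^4$.

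We substitute $(r,x,v)=(t_{i+1},y_i,v_i)$ using (1.10) and sum over $i$. By (2.6), the upper limit of the total error is at most $c\eta_n$ for every $n$, hence zero. By (2.2) and (2.6) we may also replace $v_i$ by $m_i$ in the quadratic terms. So the left-hand side of (2.4) equals, up to $o(1)$ in $L^1$,
$$\int_a^bG'_{r^+}(y(r))\tilde\alpha_r\,dr+\tfrac12\sum_iG''_{t_{i+1}}(y_i)(m_i,m_i).$$

*The quadratic term.* By (2.7), replacing $m_i$ by $P_nm_i$ costs at most $c\eta_n$ in the limit. For elements $z,z'$ of an orthonormal basis of $P_nH$, the variables
$$\xi_i=\langle m_i,z\rangle\langle m_i,z'\rangle-\int_{t_i}^{t_{i+1}}\langle\tilde\beta_r^*z,\tilde\beta_r^*z'\rangle\,dr$$
satisfy the hypotheses of Lemma 2.5. Applying that lemma to the fields $G''(z,z')$ shows that
$$\sum_iG''_{t_{i+1}}(y_i)(P_nm_i,P_nm_i)-\int_a^bG''_{r^+}(y(r))[P_n\tilde\beta_r]\,dr\to0\quad\text{in }L^1.$$

*The time integrals.* In $L^1$ we have
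$$\int_a^bG'_{r^+}(y(r))\tilde\alpha_r\,dr\to\int_a^\tau G'_r(Y_r)\alpha_r\,dr,\qquad\int_a^bG''_{r^+}(y(r))[P_n\tilde\beta_r]\,dr\to\int_a^\tau G''_r(Y_r)[P_n\beta_r]\,dr.\tag{2.8}$$
To see this, condition the norm of the difference of the integrands on $\mathbb F_r$. By (1.10), regularity and (2.5), the result tends to zero in $dr\otimes\mathbb P$-measure. It is dominated by $\Lambda(|\tilde\alpha|+|\alpha|)$ in the first case and by $\Lambda(|\tilde\beta|^2+|\beta|^2)$ in the second. Both families are uniformly integrable.

Letting $n\to\infty$ proves (2.4). ∎

### 2.2 Proof of Theorem 2.3

**Step 1: the localized expansion.** The law of $Y$ on the Polish space $C([a,b],O)$ is tight. So there are compact sets $C_k\subseteq O$ with $\mathbb P(Y([a,b])\subseteq C_k)\to1$.

Fix $k$ and use the notation of Subsection 2.1 with $C=C_k$, $\theta=\theta^k$ and $(G,G',G'')=(\theta F,\theta F',\theta F'')$. The events $\Omega_k=\{\tau=b,\ \theta_a=1\}$ satisfy $\mathbb P(\Omega_k)\to1$. By (1.10) and (2.2),
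$$\mathbb E\int_a^\tau\big(|\theta_rD_r|+|\theta_ru_r|^2\big)\,dr<\infty.$$
This proves the first assertion of (i).

Put $X^i=X_{t_i,\cdot}^{Y_{t_i}}$ and $\tau_i=\inf\{r\ge t_i:|X^i_r-S_{r-t_i}Y_{t_i}|\ge\delta\}$. For $r\in(t_i,t_{i+1}]$ define two pairs of coefficients:
$$(\alpha^1_r,\beta^1_r)=\mathbb 1_{\{t_i<\tau,\ r\le\tau_i\}}\,(\mu,\sigma)(r,X^i_r),\qquad(\alpha^2_r,\beta_r^2)=\mathbb 1_{\{r\le\tau\}}(A_r,B_r).$$
The first pair is bounded by $\Lambda$. By (1.9),
$$\mathbb P(t_i<\tau,\ \tau_i\le t_{i+1})\le c\,(t_{i+1}-t_i)^2.$$
For the same reason, $X^i_r\to Y_r$ in probability on $\{r<\tau\}$, where $i$ is the index of the step containing $r$. Thus the first pair converges in $L^2(dr\otimes\mathbb P)$ to $\mathbb 1_{\{r<\tau\}}(\mu,\sigma)(r,Y_r)$. For the second pair, $\mathbb E\sum_i\nu_i^2\le k\,\mathbb E\max_i\nu_i\to0$. Hence Lemma 2.6 applies to both pairs.

Denote the corresponding increments by $m_i^l,v_i^l$ for $l=1,2$, and put
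$$T_i^l=\mathbb 1_{\{|v_i^l|\le\delta\}}\big(F_{t_{i+1}}(y_i+v_i^l)-F_{t_{i+1}}(y_i)\big),\qquad\Sigma_\pi=\sum_i\theta_{t_{i+1}}(T_i^1-T_i^2).$$
Subtracting the two instances of (2.4) gives
$$\Sigma_\pi-\sum_iG'_{t_{i+1}}(y_i)(m_i^1-m_i^2)\to\int_a^\tau\theta_rD_r\,dr\quad\text{in }L^1.\tag{2.9}$$

Call an index with $t_i<\tau$ *bad* if $\tau_i\le t_{i+1}$ or $|v_i^2|>\delta$. The number $n_\pi$ of bad indices satisfies $\mathbb En_\pi\to0$, by the exit estimate and (2.6). If $i$ is not bad and $t_{i+1}\le\tau$, then $y_i+v_i^1=X^i_{t_{i+1}}$ and $y_i+v_i^2=Y_{t_{i+1}}$. The flow identity then yields
$$T_i^1-T_i^2=F_{t_i}(Y_{t_i})-F_{t_{i+1}}(Y_{t_{i+1}}).\tag{2.10}$$
In particular, $\Sigma_\pi$ equals $\Gamma:=F_a(Y_a)-F_b(Y_b)$ on $\Omega_k\cap\{n_\pi=0\}$.

**Step 2: convergence of $I_\pi$.** Assume that $\sigma'$ exists and is jointly continuous. Put
$$w_i=\int_{t_i}^{t_{i+1}}\mathbb 1_{\{r\le\tau\wedge\tau_i\}}S_{t_{i+1}-r}\big(\sigma(r,X^i_r)-\sigma(r,Y_r)\big)\,dW_r.$$
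By locality of the Itô integral, $I_\pi=\sum_iG'_{t_{i+1}}(y_i)(m_i^1-m_i^2-w_i)$ on $\Omega_k\cap\{n_\pi=0\}$. In view of (2.9), part (i) follows once we show that $\sum_iG'_{t_{i+1}}(y_i)w_i\to0$ in $L^1$.

For $r\in(t_i,t_{i+1}]$ let $d_r=\mathbb 1_{\{r\le\tau\wedge\tau_i\}}(X_r^i-Y_r)$. On $\{r\le\tau\wedge\tau_i\}$, this is the value at $r$ of the Itô process started from zero at $t_i$ with coefficients $(\alpha^1-\alpha^2,\beta^1-\beta^2)$. With suprema taken over $r\in(t_i,t_{i+1}]$, the bounds on $\nu_i$ and (2.5) give
$$\begin{gathered}\sum_i\sup_r\mathbb E|d_r|^2\le c,\qquad\sum_i\sup_r\mathbb E|d_r|^4\to0,\\ \limsup_{|\pi|\to0}\sum_i\sup_r\mathbb E|P_j^\perp d_r|^2\le\zeta_j^2:=\mathbb E\int_a^\tau\big|P_j^\perp(\sigma(r,Y_r)-B_r)\big|^2dr.\end{gathered}\tag{2.11}$$
There is a modulus $\omega$ such that
$$|\sigma(r,y+d)-\sigma(r,y)-\sigma'(r,y)d|\le\omega(|d|)|d|\qquad(y\in C,\ y+d\in C').$$
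In particular $\|w_i\|_2^2\le c(t_{i+1}-t_i)\sup_r\mathbb E|d_r|^2$. Hence $\sum_i\|w_i\|_2^2\to0$ and, by the Cauchy–Schwarz inequality, $\sum_i\|w_i\|_2\le c$. Lemma 2.5, applied to each coordinate of $P_nw_i$, shows that $\sum_iG'_{t_{i+1}}(y_i)P_nw_i\to0$ in $L^1$ for every $n$.

It remains to treat $P_n^\perp w_i$. For fixed $j$, the set
$$\{S_s\sigma'(r,y)P_jz:\ s,r\in[0,T],\ y\in C,\ |z|\le1\}$$
is compact in $\mathrm{HS}(U,H)$. So the supremum $\kappa_{n,j}$ of $|P_n^\perp\,\cdot\,|$ over this set tends to zero as $n\to\infty$. Moreover,
$$\big|P_n^\perp S_s(\sigma(r,y+d)-\sigma(r,y))\big|\le\big(\omega(|d|)+\kappa_{n,j}\big)|d|+\Lambda|P_j^\perp d|.$$
The Itô isometry, the Cauchy–Schwarz inequality and (2.11) now give
$$\limsup_{|\pi|\to0}\Big\|\sum_iG'_{t_{i+1}}(y_i)P_n^\perp w_i\Big\|_1\le\Lambda\limsup_{|\pi|\to0}\sum_i\|P_n^\perp w_i\|_2\le c\,(\kappa_{n,j}+\zeta_j).$$
Letting $n\to\infty$ and then $j\to\infty$ proves (i).

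**Step 3: part (ii) for bounded $f$.** The weights $\mathbb 1_{\{t_i<\tau\}}\theta_{t_{i+1}}\in[0,1]$ are nondecreasing in $i$ until they drop to zero. Identity (2.10) holds for all but at most $n_\pi+1$ of the indices with $t_i<\tau$. Summation by parts therefore gives $|\Sigma_\pi|\le c_0\|f\|_\infty(1+n_\pi)$ with an absolute constant $c_0$. Hence
$$\limsup_{|\pi|\to0}\|\Sigma_\pi-\Gamma\|_1\le(c_0+2)\|f\|_\infty\,\mathbb P(\Omega_k^c).$$

Let $\Phi$ be a test variable with step function $\varphi$, as in Definition A.1. We apply Lemma A.2 on each step, and then the first limit in (2.8) with $(\beta^1-\beta^2)\varphi$ in place of $\alpha^\pi$. This gives
$$\mathbb E\Big[\Phi\sum_iG'_{t_{i+1}}(y_i)(m_i^1-m_i^2)\Big]\to\mathrm i\,\mathbb E\Big[\Phi\int_a^\tau\theta_ru_r\varphi_r\,dr\Big].$$
Together with (2.9) we obtain
$$\Big|\mathbb E\Big[\Phi\Big(\Gamma-\int_a^\tau\theta_r(D_r+\mathrm i\,u_r\varphi_r)\,dr\Big)\Big]\Big|\le(c_0+2)\|\Phi\|_\infty\|f\|_\infty\,\mathbb P(\Omega_k^c).$$
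On $\Omega_k$ we have $\tau=b$ and $\theta=1$ on $[a,b]$. Since $D$ and $u$ are integrable, letting $k\to\infty$ shows that $\Gamma-\int_a^bD_r\,dr$ is a Skorohod integral of $u$.

**Step 4: part (ii) under (2.3).** Taking scalar products with vectors of $K$, we may assume $K=\mathbb R$. Let $\chi\in C_b^2(\mathbb R)$ equal the identity near zero, and put $\chi_n(z)=n\chi(z/n)$. The triple
$$\big(\chi_n(F),\ \chi_n'(F)F',\ \chi_n'(F)F''+\chi_n''(F)F'\otimes F'\big)$$
is $\mathbb Q$-regular.

It also satisfies (2.1). Indeed, by (2.1) for $F$, the process $\lambda\mapsto F_r(x+\lambda v)$ has the version
$$F_r(x)+\lambda F_r'(x)v+\int_0^\lambda(\lambda-s)F_r''(x+sv)(v,v)\,ds,$$
whose paths have absolutely continuous derivatives. The derivative at $\lambda$ equals $F_r'(x+\lambda v)v$ a.s., since both are the derivative in $L^1(\mathbb Q)$. So the one-variable chain rule and Taylor formula apply pathwise.

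For the bounded test function $\chi_n\circ f$, the processes in (1.4) are
$$\chi_n'(F_r(Y_r))D_r+\tfrac12\chi_n''(F_r(Y_r))\big\langle u_r,F_r'(Y_r)(\sigma(r,Y_r)+B_r)\big\rangle\qquad\text{and}\qquad\chi_n'(F_r(Y_r))u_r.$$
They are integrable, so Step 3 applies. We have $|\chi_n(z)|\le c|z|$, $\chi_n(z)\to z$, $\chi_n'\to1$ boundedly, and $\|\chi_n''\|_\infty\to0$. By (2.3) and dominated convergence we may let $n\to\infty$ in the duality identity. This proves (ii).

**Step 5: part (iii).** If (2.1) holds, then (1.10), regularity and (2.2) show that the processes in (iii) satisfy the hypotheses of (ii).

Conversely, assume the formula for these processes. Fix $r<T$ and a segment $[x,x+v]\subseteq O$. Fix also $\Phi=\exp(\mathrm i\int_0^T\langle\varphi,dW\rangle)$, where the step function $\varphi$ vanishes on $[0,r']$ for some $r'>r$. Define continuous functions on $[0,1]$ by
$$g(\lambda)=\mathbb E[\Phi F_r(x+\lambda v)],\quad g_1(\lambda)=\mathbb E[\Phi F'_r(x+\lambda v)v],\quad g_2(\lambda)=\mathbb E[\Phi F''_r(x+\lambda v)(v,v)].$$

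Let $w_t=\varepsilon^{-1/2}(W^1_{r+\varepsilon t}-W^1_r)$, where $W^1$ is the first coordinate of $W$. For $\lambda\in[0,1]$, let $\eta$ be one of the following two processes on $[0,L]$:

- $\eta_t=\lambda t$, with $L=1$;
- $\lambda+w_t$ absorbed at $\{0,1\}$, with $L$ arbitrary.

Write $d\eta=\alpha\,dt+\beta\,dw$. For small $\varepsilon$, the formula $Y_{r+\varepsilon t}=S_{\varepsilon t}(x+\eta_tv)$ defines an Itô process on $[r,r+\varepsilon L]$ with values in a compact subset of $O$. Its coefficients are $\varepsilon^{-1}\alpha_tS_{\varepsilon t}v$ and $\varepsilon^{-1/2}\beta_t\langle e_1,\cdot\rangle S_{\varepsilon t}v$, which are bounded.

Test (1.5) against $\Phi$. The Skorohod term vanishes once $r+\varepsilon L<r'$, and the terms containing $\mu$ and $\sigma$ are $O(\varepsilon)$. The law of $(\eta,\alpha,\beta)$ does not depend on $\varepsilon$. Using independence and regularity, we obtain as $\varepsilon\to0$
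$$\mathbb Eg(\eta_L)-g(\eta_0)=\mathbb E\int_0^L\big(\alpha_tg_1(\eta_t)+\tfrac12\beta_t^2g_2(\eta_t)\big)\,dt.$$

The first choice of $\eta$ gives $g'=g_1$. For the second choice, Itô's formula shows that $h(\lambda)=\int_0^\lambda(\lambda-s)g_2(s)\,ds$ satisfies the same identity as $g$. Hence $\mathbb E(g-h)(\eta_L)=(g-h)(\lambda)$. Letting $L\to\infty$ shows that $g-h$ is affine. Its slope is $g'(0)=g_1(0)$, so
$$g(1)=g(0)+g_1(0)+h(1).$$
This is (2.1) tested against $\Phi$. These variables $\Phi$ separate the integrable $\mathcal G_r$-measurable random variables. So (2.1) holds for $r<T$, and by continuity also for $r=T$. This completes the proof of Theorem 2.3. ∎

## 3 The Itô–Alekseev–Gröbner formula in the case of differentiable coefficients

In this section we assume the hypotheses of Theorem 1.1. With the derivatives of $\mu$ and $\sigma$ evaluated at $(s,X^x_{r,s})$, the variational equations are
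$$\begin{aligned}X^{1,x}_{r,t}v&=S_{t-r}v+\int_r^tS_{t-s}\mu'X^{1,x}_{r,s}v\,ds+\int_r^tS_{t-s}\sigma'X^{1,x}_{r,s}v\,dW_s,\\ X^{2,x}_{r,t}(v,w)&=\int_r^tS_{t-s}\big(\mu'X^{2,x}_{r,s}(v,w)+\mu''(X^{1,x}_{r,s}v,X^{1,x}_{r,s}w)\big)\,ds\\&\quad+\int_r^tS_{t-s}\big(\sigma'X^{2,x}_{r,s}(v,w)+\sigma''(X^{1,x}_{r,s}v,X^{1,x}_{r,s}w)\big)\,dW_s.\end{aligned}\tag{3.1}$$
They have unique solutions up to the explosion time of $X^x_{r,\cdot}$. The next lemma records standard facts on differentiability in the mean; compare [5, Chapter 9] and [2, 15].

**Lemma 3.1.** *Suppose that the first and second spatial derivatives of $\mu,\sigma,f$ are bounded. Then Setting 2.1 holds with $O=H$, and the triple given by (1.7) is $\mathbb P$-regular and satisfies (2.1). The bounds (2.2) hold on all of $H$, and for $p\ge2$,*
$$\Big\|\sup_{t\in[r,T]}|X^x_{r,t}-X^y_{r,t}|\Big\|_p\le c_p|x-y|.\tag{3.2}$$

*Proof.* Existence, uniqueness, $\mathcal G_r$-measurability, the flow identity and (3.2) follow from the usual Picard iteration for Lipschitz coefficients, together with (1.9).

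Extend $X$, $X^1v$ and $X^2(v,w)$ to $t<r$ by their initial values, and work in $L^p(\mathbb P;C([0,T],H))$ with $p\ge2$ arbitrary. By (1.9) and Gronwall's lemma, the norm of the solution of a linear mild equation with bounded adapted coefficients is at most a constant times the norm of its inhomogeneity. This bounds $X^1v$ by $c_p|v|$, and then $X^2(v,w)$ by $c_p|v||w|$.

For each of the three processes in turn, the difference at two values of $(r,x,v,w)$ solves such an equation. As one parameter value approaches the other, the inhomogeneity tends to zero by strong continuity of $S$ and dominated convergence. So all three processes are continuous in the parameters.

The same argument shows that $\lambda^{-1}(X^{x+\lambda v}-X^x)\to X^{1,x}v$ and $\lambda^{-1}(X^{1,x+\lambda v}w-X^{1,x}w)\to X^{2,x}(v,w)$ as $\lambda\to0$. The chain rule and Hölder's inequality give regularity and (2.2). They also show that $\lambda\mapsto F_r(x+\lambda v)$ is a $C^2$-curve in $L^2$ with the derivatives given by (1.7). Taylor's formula for this curve is (2.1). ∎

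*Proof of Theorem 1.1.* **(i)** Multiply $\mu,\sigma,f$ by $\chi(|x|^2/n^2)$, where $\chi$ is smooth, equal to one on $[0,1]$ and zero on $[2,\infty)$. Mark the resulting objects by a superscript $(n)$. Lemma 3.1 and Theorem 2.3(i) apply to them.

Let $E_n=\{\operatorname{ess\,sup}_rN_r(Y_r)<n-1\}$. On $E_n$ we have $\sup_r|Y_r|<n-1$ a.s. By uniqueness, for each $r$ the solution started at $(r,Y_r)$ and its variations agree a.s. on $E_n$ with their truncated counterparts. Hence, on $E_n$, the left-hand side of the formula and the processes $D,u$ are unchanged by the truncation. So are the Itô integrals in (1.6).

It remains to compare the factors $F'_{t_{i+1}}(y_i)$. By (3.2), (1.10) and boundedness of the truncated coefficients,
$$\sum_i\mathbb E\sup_{t\ge t_{i+1}}\big|X^{(n),y_i}_{t_{i+1},t}-X^{(n),Y_{t_i}}_{t_i,t}\big|^4\le c\sum_i\mathbb E\big|y_i-X^{(n),Y_{t_i}}_{t_i,t_{i+1}}\big|^4\le c\sum_i(t_{i+1}-t_i)^2\to0.$$
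So on $E_n$, outside an event whose probability tends to zero, none of the truncated solutions started at $(t_{i+1},y_i)$ reaches norm $n$. Thus $\mathbb P(E_n\cap\{I_\pi\ne I_\pi^{(n)}\})\to0$. Since $\Omega_Y=\bigcup_nE_n$, part (i) follows.

**(ii)** Fix $R\in\mathbb N$ and work on $\{|Y_0|<R\}$. Let
$$V_t=t+\int_0^t(|A_r|+|B_r|^2)\,dr,\qquad\tau=T\wedge\inf\{t:|Y_t|\vee V_t\ge R\}.$$
For a stopping time $\rho\le\tau$ put $M(\rho)=(R+1)\vee N_\rho(Y_\rho)$. This is a.s. finite by the strong Markov property. We claim that, for stopping times $\rho\le\rho'\le\tau$ with $V_{\rho'}-V_\rho\le\varepsilon\le1$,
$$\mathbb E\big[1\wedge|M(\rho)-M(\rho')|^p\big]\le c\,\varepsilon^{\gamma/2}.\tag{3.3}$$

Let $\bar X$ be the solution started at $(\rho,Y_\rho)$, and let $\bar\rho$ be the first time at which $|\bar X|=R+1$. On $[\rho,\rho'\wedge\bar\rho]$, the process $\bar X-Y$ starts from zero. The time integrals of the norm of its drift and of the squared norm of its diffusion coefficient are at most $c\varepsilon$. By (1.9),
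$$\mathbb E\sup_{t\in[\rho,\rho'\wedge\bar\rho]}|\bar X_t-Y_t|^\gamma\le c\,\varepsilon^{\gamma/2}.$$
In particular $\mathbb P(\bar\rho\le\rho')\le c\varepsilon^{\gamma/2}$. On $\{\bar\rho>\rho'\}$ we have $M(\rho)=(R+1)\vee N_{\rho'}(\bar X_{\rho'})$. Applying (1.8) conditionally on $\mathbb F_{\rho'}$ proves (3.3).

Now put $\rho_s=\tau\wedge\inf\{t:V_t\ge s\}$ for $s\in[0,R]$. By (3.3),
$$\mathbb P\Big(\max_{0\le j<R2^n}\big|M(\rho_{(j+1)2^{-n}})-M(\rho_{j2^{-n}})\big|>n^{-2}\Big)\le c\,n^{2p}\,2^{n(1-\gamma/2)}.$$
This is summable because $\gamma>2$. The Borel–Cantelli lemma and dyadic chaining show that the supremum $M^*$ of $M(\rho_s)$ over dyadic $s\in[0,R]$ is a.s. finite.

Fix $r\in[0,T]$ and let $s_n=2^{-n}\lceil2^nV_{r\wedge\tau}\rceil$. Then $\rho_{s_n}\ge r\wedge\tau$ is a stopping time, and $M(\rho_{s_n})\le M^*$ a.s. by uniqueness. By (3.3), $M(\rho_{s_n})\to M(r\wedge\tau)$ in probability. Hence $N_r(Y_r)\le M^*$ a.s. on $\{|Y_0|<R,\ \tau=T\}$, for every $r$. Letting $R\to\infty$ proves (ii).

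**(iii)** By (3.2), condition (1.8) holds with $p=\gamma=4$, so $\mathbb P(\Omega_Y)=1$. The moment assumption gives $\sup_r\mathbb E|Y_r|<\infty$. Linear growth of $\mu$ and $f$, together with (3.2), the global bounds (2.2) and (1.10), shows that $D$ and $u$ are integrable and that (2.3) holds. So Theorem 2.3(ii) applies. ∎

## 4 Two counterexamples

In this section $T=1$, $S_t=\mathrm{Id}$, and the filtration is generated by $W$.

The first example shows that $\Omega_Y$ cannot be replaced by $\Omega$ in Theorem 1.1(i), even if each individual solution is a.s. global. It is Elworthy's Brownian motion on the punctured plane [8], lifted to the universal cover.

**Proposition 4.1.** *There are a non-explosive SDE on $\mathbb R^2$ with real-analytic coefficients, a function $f\in C_c^\infty(\mathbb R^2)$ and an Itô process $Y$ such that $u=0$, $I_\pi=0$, $D$ is bounded, and*
$$\mathbb P\Big(f(X_{0,1}^{Y_0})-f(Y_1)\ne\int_0^1D_r\,dr\Big)>0.$$

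*Proof.* Identify $H=U=\mathbb R^2$ with $\mathbb C$ and consider $dX=e^{-X}dW$. Planar Brownian motion does not hit a given point. So $X^x_{r,t}$ is the continuous logarithm of $e^x+W_t-W_r$ that starts at $x$, and it does not explode. Its first variation is multiplication by $\exp(x-X^x_{r,t})$.

Let $w_t=e^{-2\pi\mathrm it}-1$ and $\gamma_t=1-w_t$. By the Cameron–Martin theorem, $\gamma+W$ a.s. avoids zero. Let $Y$ be its continuous logarithm with $Y_0=0$. Then $A=e^{-Y}\dot\gamma$ and $B=\sigma(Y)$, so $u=0$ and $I_\pi=0$. With $Z_r=X^{Y_r}_{r,1}$ we have
$$e^{Z_r}=\gamma_r+W_1,\qquad D_r=-f'(Z_r)\big(e^{-Z_r}\dot\gamma_r\big).$$
Thus $D$ is bounded for every $f\in C_c^\infty$.

Let $L$ be the image of the disc $\{|z-2|\le5/4\}$ under the principal logarithm. It is a compact subset of $\{|\operatorname{Im}z|<\pi/2\}$. Choose $f$ equal to one near $L$ and supported in $\{|\operatorname{Im}z|<\pi\}$.

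The event $\{\sup_t|W_t-w_t|<1/4\}$ has positive probability. On it we have the following.

- Since $|\gamma_r-2|=1$ and $|W_1|<1/4$, we have $Z_r\in L+2\pi\mathrm i\mathbb Z$. Hence $D=0$ a.e.
- The path $\gamma+W$ stays within $1/4$ of $1$. Hence $Y_1\in L$ and $f(Y_1)=1$.
- The path $1+W_t$ stays within $1/4$ of $e^{-2\pi\mathrm it}$. Hence $|\operatorname{Im}X^0_{0,1}+2\pi|<\pi/2$ and $f(X^0_{0,1})=0$.

On this event the formula would read $-1=0$. ∎

In this example, $F_r$ is a.s. smooth near each fixed point. The fields $F,F',F''$ are continuous in probability and locally bounded by deterministic constants, so the triple is $\mathbb P$-regular. Hence the Taylor identity in Theorem 2.3 cannot be weakened to almost sure differentiability at each point.

The second example shows that (2.3) cannot be omitted for unbounded $f$, even for a smooth flow. A fast rotation amplifies a small perturbation of the noise, and we use this to run a gambling strategy with a bounded integrand.

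**Proposition 4.2.** *There are an SDE on $\mathbb R^4$ with smooth coefficients and a spatially smooth global flow, a linear function $f$, and an Itô process $Y$ such that*
$$D=0,\qquad|u|\le1,\qquad\tfrac12\le f(X_{0,1}^{Y_0})-f(Y_1)\le1.$$
*In particular, the limit $I$ in Theorem 1.1(i) has positive mean, so it is not a Skorohod integral.*

*Proof.* Let $U=\mathbb R$, $s_n=1-2^{1-n}$ and $\varepsilon_n=4^{-n}$ for $n\ge1$. Let $[b_n,b_n']$ be the middle third of $[s_n,s_{n+1}]$. Choose nonnegative $\psi_n\in C_c^\infty((b_n,b_n'))$ with $\int\psi_n=1/(2\varepsilon_n)$. Choose $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi(0)=1$. Then $\psi(t,\kappa)=\sum_n\psi_n(t)\chi(\kappa-n)$ is smooth on $[0,1]\times\mathbb R$.

On $\mathbb R\times\mathbb C\times\mathbb R\ni(\kappa,\eta,z)$ consider
$$d\kappa=0,\qquad d\eta=\mathrm i\psi(t,\kappa)\eta\,dW-\tfrac12\psi(t,\kappa)^2\eta\,dt,\qquad dz=0,$$
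and let $f=z+\operatorname{Re}\eta$. The flow multiplies $\eta$ by $\exp(\mathrm i\int_r^t\psi(s,\kappa)\,dW_s)$. Integration by parts shows that this factor is smooth in $\kappa$. Thus
$$F_r(\kappa,\eta,z)=z+\operatorname{Re}\Big(\eta\exp\Big(\mathrm i\int_r^1\psi(s,\kappa)\,dW_s\Big)\Big).$$

We construct $Y$ with $Y_0=(0,0,1)$. Suppose that $Y_{s_n}=(n-1,0,z_n)$. If $z_n\le1/2$, we keep $Y$ constant from then on. It then solves the SDE, so $D=u=0$. Otherwise we use the three thirds of $[s_n,s_{n+1}]$ as follows.

*First third.* Move $\kappa$ linearly to $n$. As $\eta=0$, we have $\partial_\kappa F=0$ and $\mu=\sigma=B=0$ along $Y$. So $D=u=0$.

*Second third.* Let $\Theta_t=\int_{b_n}^t\psi_n\,dW$, and let $\rho$ be the first time after $b_n$ at which $|W_t-W_{b_n}|=1$. Keep $\kappa$ and $z$ fixed, and put
$$\eta_t=\varepsilon_nz_ne^{\mathrm i\Theta_t}\Big(W_{t\wedge\rho}-W_{b_n}-\mathrm i\int_{b_n}^{t\wedge\rho}\psi_n(s)\,ds\Big).$$
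Itô's product rule gives
$$d\eta=\mathrm i\psi_n\eta\,dW-\tfrac12\psi_n^2\eta\,dt+\varepsilon_nz_n\mathbb 1_{\{t\le\rho\}}e^{\mathrm i\Theta_t}\,dW.$$
Thus $A=\mu(\cdot,Y)$. Both $\sigma$ and $B$ point in the $\eta$-directions, in which $F$ is affine. So $D=0$ and $|u|\le\varepsilon_nz_n$.

*Last third.* Move $(\eta,z)$ linearly from $(\eta_{b_n'},z_n)$ to $(0,z_{n+1})$, where $z_{n+1}=z_n+\operatorname{Re}\eta_{b_n'}$. Since $\psi(t,n)=0$ for $t\ge b_n'$, we have $\mu=\sigma=0$ along $Y$ and $F_r(n,\eta,z)=z+\operatorname{Re}\eta$. This quantity is constant during the move, so $D=u=0$.

We have $z_{n+1}=z_n(1+g_n)$, where
$$g_n=\varepsilon_n(W_{b_n'\wedge\rho}-W_{b_n})\cos\Theta_{b_n'}+\varepsilon_n\Big(\int_{b_n}^{b_n'\wedge\rho}\psi_n\Big)\sin\Theta_{b_n'}.$$
This formula defines $g_n$ for all $n$. These variables are independent and satisfy $|g_n|\le3/4$. They are symmetric, as one sees by replacing $W$ by $-W$. In particular $0<z_n\le2^n$, which gives $|u|\le1$.

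Next, $g_n-\frac12\sin\Theta_{b_n'}\to0$ in probability, and the variance of the Gaussian variable $\Theta_{b_n'}$ tends to infinity. Therefore $\mathbb Eg_n^2\to1/8$. By symmetry,
$$\mathbb E\log(1+g_n)=\tfrac12\,\mathbb E\log(1-g_n^2)\le-\tfrac12\,\mathbb Eg_n^2.$$
The strong law of large numbers for bounded independent variables yields $\prod_{j\le n}(1+g_j)\to0$ a.s. So the construction stops after finitely many stages, and $Y$ is an Itô process with $f(Y_1)\in(0,\frac12]$. Finally, $f(X_{0,1}^{Y_0})=1$. ∎

## Appendix: The Skorohod integral for integrable integrands

**Definition A.1.** A *test variable* is a random variable $\Phi=\xi\exp\big(\mathrm i\int_0^T\langle\varphi_r,dW_r\rangle\big)$, where $\xi$ is bounded and $\mathbb F_0$-measurable and $\varphi\colon[0,T]\to U$ is a deterministic step function. Let $u\in L^1([a,b]\times\Omega;\mathrm{HS}(U,K))$. We call $I\in L^1(\mathbb P;K)$ a *Skorohod integral* of $u$ if, for all test variables,
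$$\mathbb E[\Phi I]=\mathrm i\,\mathbb E\Big[\Phi\int_a^bu_r\varphi_r\,dr\Big].$$

The Malliavin derivative of $\Phi$ is $\mathrm i\Phi\varphi$, so this is the usual duality relation. Taking $\Phi=1$ gives $\mathbb EI=0$.

Suppose that, as in [11], the filtration is generated by $\mathbb F_0$ and $W$. Then the test variables separate the integrable $\mathbb F_T$-measurable random variables, so there is at most one $\mathbb F_T$-measurable $I$. By Fourier inversion, the duality extends to the variables $\xi\,g(\int\langle\varphi^1,dW\rangle,\dots,\int\langle\varphi^n,dW\rangle)$ with $g\in C_c^\infty(\mathbb R^n)$. These span a dense subspace of $\mathbb D^{1,2}$. Hence, if $u$ and $I$ are square integrable and $\mathbb F_T$-measurable, then $u$ is Skorohod-integrable in the sense of [11] and its integral is $I$.

**Lemma A.2.** *Let $(G,G',G'')$ be $\mathbb P$-regular and let $s<t$. Let $y$ be $\mathbb F_s$-measurable, with values in a set on which (2.2) holds. Let $\beta$ be progressively measurable with $\mathbb E\int_s^t|\beta_r|^2dr<\infty$. Then, for every test variable,*
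$$\mathbb E\Big[\Phi\,G'_t(y)\int_s^t\beta_r\,dW_r\Big]=\mathrm i\,\mathbb E\Big[\Phi\int_s^tG'_t(y)\beta_r\varphi_r\,dr\Big].$$

*Proof.* The process $M_r=\xi\exp\big(\mathrm i\int_0^r\langle\varphi,dW\rangle+\frac12\int_0^r|\varphi|^2\big)$ is a bounded martingale with $dM=\mathrm iM\langle\varphi,dW\rangle$. We can write $\Phi=M_t\Phi^+$ with $\Phi^+$ bounded and $\mathcal G_t$-measurable. By (2.2), the operators $L(x)v=\mathbb E[\Phi^+G'_t(x)v]$ are bounded uniformly over the range of $y$.

By independence, the left-hand side equals $\mathbb E\big[M_t\int_s^tL(y)\beta_r\,dW_r\big]$. By Itô's product rule and the martingale property of $M$, this equals
$$\mathrm i\,\mathbb E\int_s^tM_rL(y)\beta_r\varphi_r\,dr=\mathrm i\,\mathbb E\Big[M_t\int_s^tL(y)\beta_r\varphi_r\,dr\Big].$$
By independence again, the last expression is the right-hand side. ∎
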